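\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\parents}{par}
\DeclareMathOperator{\sons}{son}

\title[Fixation in a two-sided L\'evy environment]{A short proof of the series representation of the fixation probability in a two-sided L\'evy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

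\begin{abstract}
Consider a Wright-Fisher diffusion whose L\'evy environment can favor either of the two types. V\'echambre expressed its fixation probability $h(x)$ as a series of polynomials built from an enlarged ancestral selection graph, found linear relations for their coefficients, and obtained Taylor expansions of $h$ at $0$. We give a short self-contained proof of these results that requires no duality theorem. We read the combinatorial function attached to the graph as a multi-affine polynomial, which evolves by substitution of variables and is reset whenever a single line remains. The linear relations are the balance equations of this Markov process. Their sum says that the series is harmonic for the diffusion, and It\^o's formula identifies it with $h$. The proof also shows that $h$ is infinitely differentiable on $[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

A Wright-Fisher diffusion follows the proportion $X(t)$ of one of two types, called type $0$, in an infinite haploid population. We consider the version in which selection is driven by a random environment:
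\begin{equation}\label{sde}
dX(t)=X(t-)(1-X(t-))\,dL(t)+\sqrt{2X(t)(1-X(t))}\,dW(t).
\end{equation}
Here $W$ is a Brownian motion and $L$ is an independent compound Poisson process with jumps in $(-1,1)$, to which a drift $-\sigma\le 0$ is added. Positive jumps favor type $0$, while negative jumps and the drift favor type $1$. We are interested in the fixation probability
\[
h(x):=\Pb\Big(\lim_{t\to\infty}X(t)=1\ \Big|\ X(0)=x\Big).
\]
V\'echambre \cite{V} attached a signed \emph{encoding function} to an enlarged version of the Ancestral Selection Graph (ASG). His main theorem states that the long-time averages of this function are the coefficients of polynomials $P_k$ such that $h=\sum_k P_k$, with an explicit error bound. He also obtained linear relations for these coefficients and Taylor expansions of $h$ at $0$.

We prove these results again, for the same coefficients and all parameters, in three steps. First, the values of the encoding function are the coefficients of a multi-affine polynomial with one variable per line. Transitions of the graph act by substitution, so this polynomial maps the unit cube into $[0,1]$ (Lemma \ref{lemsubst}). Second, when one line remains there is only one possible polynomial. Doeblin's argument then gives an equilibrium (Lemma \ref{lemdoeblin}), whose balance equations are the linear relations. Third, adding up the balance equations shows that the generator of $X$ annihilates the smooth function $\sum_kP_k$, which must therefore be $h$. The Taylor expansions follow from smoothness.

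\subsection{Earlier proofs and the role of duality}

When all selective forces favor the same type, $h$ is obtained from the moment duality between $X$ and the number of lines in the ASG of Krone and Neuhauser \cite{KN}; see \cite{CV}. For two-sided selection, \cite{V} replaces this by a duality with a non-stochastic semigroup. That proof goes through a type assignment procedure, a branching property of the encoding function, a case-by-case study of small times, a quenched duality, and a Siegmund dual for the number of lines. The Taylor expansions require a separate estimate of the remainder.

The shortest route known to us to a formula of this kind is Bernstein duality. It was introduced by Cordero, Hummel and Schertzer \cite{CHS} and extended by Cordero, Hummel and V\'echambre \cite{CHV} to a large class of models containing \eqref{sde}; see \cite{H} for several types. One builds a Markov chain of Bernstein coefficients from hypergeometric operators, proves that it is dual to $X$ at all times, and lets time go to infinity. This shows that $X$ converges to $0$ or $1$ and expresses $h$ through the invariant law of the chain \cite[Thm.~2.4]{CHV}. The resulting series is based on the ordinary ASG and differs from that of \cite{V}. To recover the results of \cite{V} in this way, one would still have to pass to the enlarged graph, match the coefficients, and prove the linear relations, the error bound and the expansions. The proof below needs neither the Bernstein operators nor the duality theorem.

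Several of our ingredients come from earlier work. Functions whose variables are identified at coalescences and added at selective events are familiar from function-valued duals, as in Dawson and Greven \cite{DG}. Lemma \ref{lemdiag}(b) is a form of the generator identity behind Bernstein duality. Regeneration at the times when one line remains is used in \cite{V,CHS,CHV}. Describing an ancestral series as the solution of a boundary value problem is in the spirit of Taylor's work \cite{T} on the common ancestor type. Our contribution is to recognize the encoding function as a process of substitutions, and to identify the series directly from the balance equations of that process.

\subsection{Organization of the paper}

Section \ref{secresults} recalls the definitions and states the results. Section \ref{secpoly} turns the encoding function into a Markov process of polynomials. Section \ref{secrep} studies its equilibrium and proves the series representation, and Section \ref{sectaylor} deals with the Taylor expansions. From \cite{V} we use only definitions. Statement numbers in \cite{V} and \cite{CHV} refer to the arXiv versions.

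\section{Main objects and results}\label{secresults}

\subsection{The jump-diffusion}

Fix $\sigma\ge0$ and a finite measure $\nu$ on $(-1,1)$, the L\'evy measure of $L$. Put
\[
\lambda:=\nu((-1,1)),\qquad \kappa:=1+\sigma+\lambda,\qquad d_k:=k(k-1)+\sigma k+\lambda .
\]
Let $X$ be the $[0,1]$-valued solution of \eqref{sde} started at $x\in[0,1]$. For $g\in C^2([0,1])$ set
\[
\cA g(x):=x(1-x)\big(g''(x)-\sigma g'(x)\big)+\int\big[g(x+zx(1-x))-g(x)\big]\nu(dz).
\]
By It\^o's formula, in which all integrands are bounded,
\begin{equation}\label{ito}
g(X(t))-\int_0^t\cA g(X(s))\,ds\quad\text{is a martingale.}
\end{equation}
We write $\|\cdot\|$ for the supremum norm on $[0,1]$.

\subsection{The enlarged ASG and its encoding function}\label{secdef}

The following objects are those of \cite[Sect.~2.4 and Def.~2.13]{V}. Under $\Pb_m$ the enlarged ASG starts with $m$ ordered lines and has three kinds of transitions.
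\begin{itemize}
\item \emph{Coalescence.} Each pair of lines merges into one son at rate $2$.
\item \emph{Single branching.} Each line splits into two sons at rate $\sigma$.
\item \emph{Multiple branching of weight $z$.} At rate $\nu(dz)$, every line $v$ splits into a continuing son $v'$ and an incoming son $v''$.
\end{itemize}
A line not involved in a transition has one son. We write $\sons(A)$ and $\parents(A)$ for the sets of sons and of parents of a set of lines $A$. The number of lines $N_t$ jumps from $k$ to $k-1$, $k+1$ and $2k$ at the respective rates $k(k-1)$, $\sigma k$ and $\lambda$, whose sum is $d_k$. It does not explode, since the doublings occur at the times of a Poisson process, the number of lines is dominated by a Yule process in between, and each coalescence removes a line.

Fix $i\le m$. The \emph{encoding function} $F^i_t$ is defined on the non-empty sets of lines present at time $t$. Initially it equals $1$ on the set of the first $i$ lines and $0$ elsewhere. At a transition, the current function $F$ is replaced by the following function $F'$.
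\begin{enumerate}
\item[(i)] At a coalescence, $F'(A')=\sum_{A:\,\sons(A)=A'}F(A)$.
\item[(ii)] At a single branching, $F'(A')=F(\parents(A'))$ if $A'$ contains both sons of the branching line or neither, and $F'(A')=0$ otherwise.
\item[(iii)] At a multiple branching of weight $z$,
\[
F'(A')=F(\parents(A'))\,(1-z^-)^{\alpha}\,(z^+)^{\beta}\,(-z)^{\gamma}.
\]
Here $z^\pm=\max(\pm z,0)$, $0^0=1$, and $\alpha,\beta,\gamma$ count the lines $v$ for which $A'\cap\{v',v''\}$ equals $\{v'\}$, $\{v''\}$, $\{v',v''\}$ respectively.
\end{enumerate}
The average coefficients of the encoding function are
\[
R^{m,k}_t(i,j):=\E_m\Big[\one_{N_t=k}\sum_{|A|=j}F^i_t(A)\Big],\qquad Q_t(i,j):=\E_i\Big[\sum_{|A|=j}F^i_t(A)\Big].
\]
The proofs will show that these expectations exist. Finally, for $j\ge l\ge1$, we set
\[
\tau(l,j):=\binom{l}{j-l}\int(1+z)^{2l-j}(-z)^{j-l}\,\nu(dz)\ \text{ if } j\le 2l,\qquad \tau(l,j):=0\ \text{ if } j>2l.
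\]

\subsection{Main results}

The first statement, a version of \cite[Prop.~2.6]{V}, provides the constants in the error bound.

\begin{prop}\label{proptail}
The chain $N$ has a unique stationary distribution $\pi$, and for all $m\ge1$,
\[
\sum_{k\ge m}\pi(k)\le C_1e^{-C_2(\log m)^2},\qquad C_1:=e^{(\log 2\kappa)^2/\log2},\quad C_2:=\frac1{4\log 2}.
\]
In particular all moments of $\pi$ are finite.
\end{prop}

The next one is \cite[Thm.~2.19]{V}. It defines the coefficients of the series.

\begin{theo}\label{thcoef}
There are $\varepsilon\in(0,1)$ and real numbers $a^k_j$, $1\le j\le k$, such that for all $m\ge i\ge1$ and $t\ge0$,
\begin{equation}\label{rate}
\big|R^{m,k}_t(i,j)-a^k_j\big|\le\frac{2(2k)^j}{j!}(1-\varepsilon)^{\lfloor t/2\rfloor}.
\end{equation}
Set $a^k_j:=0$ for all other indices, including non-integer $k$. Then $a^1_1=\pi(1)$ and, for $1\le j\le k$,
\begin{multline}\label{rela}
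(j+1)j\,a^{k+1}_{j+1}+\big[(k+1)k-j(j-1)\big]a^{k+1}_j\\
=d_ka^k_j-\sigma(j-1)a^{k-1}_{j-1}-\sigma(k-1-j)a^{k-1}_j-\sum_{l=1}^j\tau(l,j)a^{k/2}_l .
\end{multline}
\end{theo}

We can now state the main theorem, \cite[Thm.~2.22]{V}, to which we add the convergence of the derivatives.

\begin{theo}\label{thmain}
Let $P_k(x):=\sum_{j=1}^ka^k_jx^j$. Almost surely, $X(t)$ converges to a limit in $\{0,1\}$, and
\[
h(x)=\sum_{k=1}^\infty P_k(x),\qquad x\in[0,1].
\]
This series and all its term-by-term derivatives converge normally on $[0,1]$, so that $h\in C^\infty([0,1])$. For $m\ge2$ and $x\in[0,1]$,
\begin{equation}\label{error}
0\le h(x)-\sum_{k=1}^{m-1}P_k(x)\le\sum_{k\ge m}\pi(k)\le C_1e^{-C_2(\log m)^2}.
\end{equation}
\end{theo}

The last statement contains \cite[Thms.~2.24 and 2.25]{V}.

\begin{theo}\label{thtaylor}
For $i,j\ge1$, $Q_t(i,j)$ converges as $t\to\infty$ to $b_j:=\sum_ka^k_j$. For every $n\ge1$ we have $h(x)=\sum_{j=1}^nb_jx^j+O(x^{n+1})$ as $x\to0$. With $b_0:=0$, we have for all $j\ge1$
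\begin{equation}\label{relb}
(j+1)j\,b_{j+1}=d_jb_j-\sigma(j-1)b_{j-1}-\sum_{l=1}^j\tau(l,j)b_l .
\end{equation}
\end{theo}

\section{The encoding function as a Markov process of polynomials}\label{secpoly}

\subsection{Substitution of variables}

After each transition, number the lines $1,\dots,N_t$ according to some fixed rule. Give line $v$ a variable $y_v$, write $y_A:=\prod_{v\in A}y_v$, and define
\[
\Phi_t(y):=\sum_AF^i_t(A)\,y_A .
\]
This polynomial is multi-affine, that is, affine in each variable. Rules (i)--(iii) define linear maps $\Phi\mapsto\Phi'$ on multi-affine polynomials without constant term. Let $E_k$ be the set of multi-affine polynomials in $k$ variables such that
\[
0\le\Phi\le1\ \text{ on }[0,1]^k,\qquad\Phi(0,\dots,0)=0,\qquad\Phi(1,\dots,1)=1,
\]
and let $E$ be the disjoint union of the $E_k$. Under $\Pb_m$ we have $\Phi_0=y_1\cdots y_i\in E_m$. Note that \emph{$E_1$ consists of the single polynomial $y_1$}.

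\begin{lemma}\label{lemsubst}
A coalescence or a single branching sends $y_A$ to $y_{\sons(A)}$. A multiple branching of weight $z$ replaces each variable $y_v$ by $\phi_z(y_{v'},y_{v''})$, where
\[
\phi_z(a,b):=(1-z^-)a+z^+b-zab .
\]
Each of these maps sends $E$ into $E$.
\end{lemma}

\begin{proof}
The first claim restates (i) and (ii). To expand $\prod_{v\in A}\phi_z(y_{v'},y_{v''})$, one chooses a non-empty set of sons for each $v\in A$. Each $A'$ with $\parents(A')=A$ thus appears once, with the factor given in (iii). This proves the second claim.

Now let $\Phi\in E_k$, and let $y$ be a vector of zeros and ones indexed by the new lines. In all three cases $\Phi'(y)=\Phi(w)$, where $w_v$ is the product of the $y_u$ over the sons $u$ of $v$ in the first two cases, and $w_v=\phi_z(y_{v'},y_{v''})$ in the third. (For a coalescence this uses $y_u^2=y_u$.) At $(0,0),(1,0),(0,1),(1,1)$ the function $\phi_z$ takes the values $0,\,1-z^-,\,z^+,\,1$. Hence $w\in[0,1]^k$, and $w$ is identically $0$ (resp.\ $1$) when $y$ is. A multi-affine function attains its extrema over the cube at vertices, so $\Phi'\in E$.
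\end{proof}

Thus $(\Phi_t)$ is a non-explosive Markov jump process on $E$, with $\Phi_t\in E_{N_t}$, and it can be started from any law on $E$. Let $\cG$ be its generator. If $g$ and $\cG g$ are bounded and measurable, Dynkin's formula, applied up to the $n$th jump with $n\to\infty$, gives
\begin{equation}\label{dynkin}
\E[g(\Phi_t)]=\E[g(\Phi_0)]+\int_0^t\E[\cG g(\Phi_s)]\,ds .
\end{equation}

\subsection{Restriction to the diagonal}

For $\Phi\in E$ put $p_\Phi(x):=\Phi(x,\dots,x)$. The coefficient of $x^j$ in $p_{\Phi_t}$ is $\sum_{|A|=j}F^i_t(A)$, the quantity that is averaged in Section \ref{secdef}. To describe the evolution of $p_{\Phi_t}$ we introduce the operators
\begin{gather*}
\cC_kp:=k(k-1)p+x(1-x)p'',\qquad \cS_kp:=\sigma\big(kp-x(1-x)p'\big),\\
\cM p(x):=\int p(x+zx(1-x))\,\nu(dz).
\end{gather*}
They decompose the generator of $X$: for every $k$,
\begin{equation}\label{split}
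\cA=\cC_k+\cS_k+\cM-d_k .
\end{equation}
On monomials they act by
\begin{equation}\label{mono}
\begin{aligned}
\cC_kx^j&=j(j-1)x^{j-1}+\big[k(k-1)-j(j-1)\big]x^j,\\
\cS_kx^j&=\sigma jx^{j+1}+\sigma(k-j)x^j,\qquad\qquad \cM x^l=\textstyle\sum_{j=l}^{2l}\tau(l,j)x^j .
\end{aligned}
\end{equation}

\begin{lemma}\label{lemdiag}
Let $\Phi\in E_k$ and $p=p_\Phi$.
\begin{enumerate}
\item[(a)] We have $\deg p\le k$, $p(0)=0$, $p(1)=1$, $0\le p\le1$ on $[0,1]$, and $\|p^{(r)}\|\le(2k)^r$ for all $r\ge0$.
\item[(b)] Integrate $p_{\Phi'}$ against the rates of the jumps $\Phi\to\Phi'$. The coalescences contribute $\cC_kp$, the single branchings $\cS_kp$, and the multiple branchings $\cM p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the bound on derivatives needs proof. If $\Psi$ is multi-affine, so is $\partial_v\Psi=\Psi|_{y_v=1}-\Psi|_{y_v=0}$. Each differentiation therefore at most doubles the supremum of the absolute value over the cube. By the chain rule, $p^{(r)}$ is a sum of $k^r$ partial derivatives of $\Phi$ of order $r$.

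(b) By linearity we may take $\Phi=y_A$ with $|A|=j$, so that $p=x^j$. A coalescence gives $x^{j-1}$ for the $\binom j2$ pairs inside $A$, and $x^j$ for the other pairs. A single branching gives $x^{j+1}$ for the $j$ lines of $A$, and $x^j$ for the other lines. Multiplying by the rates $2$ and $\sigma$, we find the first two expressions in \eqref{mono}. A multiple branching gives $\phi_z(x,x)^j=(x+zx(1-x))^j$.
\end{proof}

\section{Equilibrium and representation of $h(x)$}\label{secrep}

\subsection{Convergence to equilibrium}

The idea is that the graph is reduced to one line by time $2$ with a probability that is bounded below, whatever the initial state. Let $K_t$ be the transition kernel of $(\Phi_t)$. We write $\|\eta\|_{TV}:=|\eta|(E)$ for a signed measure $\eta$.

\begin{lemma}\label{lemdoeblin}
There are $\varepsilon\in(0,1)$ and an invariant probability measure $\mu$ on $E$ such that $\|K_t(\Phi,\cdot)-\mu\|_{TV}\le2(1-\varepsilon)^{\lfloor t/2\rfloor}$ for all $\Phi\in E$ and $t\ge0$.
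\end{lemma}

\begin{proof}
Let $g=1/k$ on $E_k$. On $E_k$ we have
\[
\cG g=\one_{k\ge2}-\frac{\sigma}{k+1}-\frac{\lambda}{2k}\ \ge\ 1-\frac\kappa k ,
\]
and $\cG g$ is bounded. By \eqref{dynkin}, $u(t):=\E_m[1/N_t]$ is absolutely continuous with $u'\ge1-\kappa u$. Hence $u(1)\ge(1-e^{-\kappa})/\kappa\ge1/(2\kappa)$. As $u(1)\le\Pb_m(N_1\le4\kappa)+1/(4\kappa)$, the Markov property yields, for all $m$,
\[
\Pb_m(N_2=1)\ \ge\ \varepsilon:=\frac1{4\kappa}\min_{k\le4\kappa}\Pb_k(N_1=1)\ >\ 0 .
\]
Since $E_1=\{y_1\}$, all the measures $K_2(\Phi,\cdot)$ give mass at least $\varepsilon$ to the same point. We conclude by Doeblin's argument. The map $\eta\mapsto\eta K_2$ contracts the total variation distance between probability measures by the factor $1-\varepsilon$, so it has a unique fixed point $\mu$. For every $t$ the measure $\mu K_t$ is also a fixed point, hence equals $\mu$. Iterating the contraction gives the bound.
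\end{proof}

In particular, $\pi(k):=\mu(E_k)$ is a stationary distribution for $N$ and is its limit law from every initial state. It is thus the only stationary distribution.

\subsection{The balance equation: proof of Theorem \ref{thcoef}}

Define
\[
P_k(x)=\sum_{j=1}^ka^k_jx^j:=\int_{E_k}p_\Phi(x)\,\mu(d\Phi).
\]
By Lemma \ref{lemdiag}(a),
\begin{equation}\label{Pk}
P_k(0)=0,\qquad 0\le P_k\le P_k(1)=\pi(k)\ \text{ on }[0,1],\qquad\|P_k^{(r)}\|\le(2k)^r\pi(k).
\end{equation}
In particular $a^1_1=\pi(1)$. The numbers $R^{m,k}_t(i,j)$ and $a^k_j$ are the integrals of the same function $\Phi\mapsto\one_{E_k}(\Phi)\,p_\Phi^{(j)}(0)/j!$ against $K_t(\Phi_0,\cdot)$ and $\mu$ respectively. This function is bounded by $(2k)^j/j!$, so \eqref{rate} follows from Lemma \ref{lemdoeblin}.

Next, fix $k$ and $x$ and let $g(\Phi):=\one_{E_k}(\Phi)\,p_\Phi(x)$. By Lemma \ref{lemdiag}(b), for $\Phi\in E_l$,
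\begin{equation}\label{Gg}
\cG g(\Phi)=\big(\one_{l=k+1}\,\cC_lp_\Phi+\one_{l=k-1}\,\cS_lp_\Phi+\one_{2l=k}\,\cM p_\Phi-\one_{l=k}\,d_lp_\Phi\big)(x).
\end{equation}
This function is bounded, so \eqref{dynkin} with initial law $\mu$ gives $\int\cG g\,d\mu=0$. This is the \emph{balance equation}
\begin{equation}\label{balance}
d_kP_k=\cC_{k+1}P_{k+1}+\cS_{k-1}P_{k-1}+\cM P_{k/2},\qquad k\ge1,
\end{equation}
where $P_0:=0$, and $P_{k/2}:=0$ for odd $k$. By \eqref{mono}, comparing the coefficients of $x^j$ gives \eqref{rela}.\qed

\subsection{The number of lines: proof of Proposition \ref{proptail}}

Evaluate \eqref{balance} at $x=1$ and add the equations with indices $1,\dots,k-1$. What remains is the equality of the flows between $\{1,\dots,k-1\}$ and its complement:
\[
k(k-1)\pi(k)=\sigma(k-1)\pi(k-1)+\lambda\sum_{k/2\le l<k}\pi(l),\qquad k\ge2 .
\]
Write $\bar\pi(m):=\sum_{k\ge m}\pi(k)$. Dividing by $k(k-1)$ and summing over $k\ge m\ge2$, we get
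\[
\bar\pi(m)\le\frac\sigma m\,\bar\pi(m-1)+\frac\lambda{m-1}\,\bar\pi(\lceil m/2\rceil)\le\frac{\kappa}{m-1}\,\bar\pi(\lceil m/2\rceil).
\]
Taking $m=2^n+1$ and iterating gives $\bar\pi(2^n+1)\le\kappa^n2^{-n(n+1)/2}$ for all $n\ge0$. Given $m\ge2$, choose the integer $s\ge1$ with $2^{s-1}<m\le2^s$, and put $c:=\log_2(2\kappa)$. Then
\[
\bar\pi(m)\le\kappa^{s-1}2^{-s(s-1)/2}\le2^{cs-s^2/2}\le2^{c^2-s^2/4}\le C_1e^{-C_2(\log m)^2}.
\]
The case $m=1$ is trivial.\qed

\medskip
The intermediate bound $2^{cs-s^2/2}$ shows that any $C_2<1/(2\log2)$ is admissible if $C_1$ is enlarged.

\subsection{A harmonic function: proof of Theorem \ref{thmain}}

All moments of $\pi$ are finite. By \eqref{Pk}, the series $H:=\sum_kP_k$ and all its term-by-term derivatives therefore converge normally. Thus $H\in C^\infty([0,1])$, $H(0)=0$ and $H(1)=1$.

We now sum \eqref{balance} over $k\ge1$. The terms can be rearranged, because $\cC_kP_k$, $\cS_kP_k$, $\cM P_k$ and $d_kP_k$ all have norm $O(k^2\pi(k))$. Since $P_1$ is linear, we have $\cC_1P_1=0$. Using \eqref{split} we obtain
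\begin{equation}\label{harmonic}
\cA H=\sum_{k\ge1}(\cC_k+\cS_k+\cM-d_k)P_k=0 .
\end{equation}

To see that $X$ converges, take $g(x)=e^{\kappa x}$. By convexity, $g(x+zx(1-x))-g(x)\ge-x(1-x)g'(x)$ for $|z|<1$, so that
\[
\cA g(x)\ge x(1-x)\,\kappa(\kappa-\sigma-\lambda)\,g(x)\ge x(1-x).
\]
By \eqref{ito}, $g(X(t))$ is a bounded submartingale and $\E\int_0^\infty X(s)(1-X(s))\,ds\le e^\kappa$. The first fact shows that $X(t)$ has an almost sure limit $X(\infty)$. The second shows that $X(\infty)\in\{0,1\}$.

By \eqref{ito} and \eqref{harmonic}, $H(X(t))$ is a bounded martingale. Hence
\[
H(x)=\E[H(X(\infty))]=\Pb(X(\infty)=1)=h(x).
\]
Finally, \eqref{error} follows from $0\le P_k\le\pi(k)$ and Proposition \ref{proptail}.\qed

\section{Expansion of $h(x)$ at $0$: proof of Theorem \ref{thtaylor}}\label{sectaylor}

Differentiating $h=\sum_kP_k$ term by term gives $h^{(j)}(0)/j!=\sum_ka^k_j=b_j$. The expansions are then Taylor's formula.

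Fix $j\ge1$ and let $T:=\sum_{l=1}^{j+1}b_lx^l$. The $r$th derivative of $h-T$ is $O(x^{j+2-r})$ for $r=0,1,2$, and $0\le x+zx(1-x)\le2x$. Therefore $\cA(h-T)=O(x^{j+1})$. As $\cA h=0$, the coefficient of $x^j$ in the polynomial $\cA T$ vanishes. By \eqref{split} and \eqref{mono},
\[
\cA x^l=l(l-1)x^{l-1}-d_lx^l+\sigma lx^{l+1}+\cM x^l,
\]
so this is exactly \eqref{relb}.

It remains to show that $Q_t(i,j)\to b_j$. Suppose that $\sigma+\lambda>0$. Then $N$ is irreducible, so $\pi$ is positive, and stationarity gives, as in \cite[Lem.~2.10]{V},
\begin{equation}\label{dom}
\Pb_m(N_t=k)\le\pi(k)/\pi(m).
\end{equation}
By Lemma \ref{lemdiag}(a), the random variable defining $Q_t(i,j)$ is bounded in absolute value by $(2N_t)^j/j!$. It is thus integrable, and $Q_t(i,j)=\sum_kR^{i,k}_t(i,j)$, where the $k$th term is bounded in absolute value by $(2k)^j\pi(k)/(j!\,\pi(i))$ for all $t$. We conclude by \eqref{rate} and dominated convergence. If $\sigma=\lambda=0$, then $N_t\le i$, the sum is finite, and \eqref{rate} suffices.\qed

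\begin{remark}
The differential equations of \cite[Thm.~2.18]{V}, whose proof is written there for $\sigma=0$, were not needed above. They follow for all $\sigma\ge0$ from the same computation. Put $U^k_t:=\E_m[\one_{N_t=k}\,p_{\Phi_t}]=\sum_jR^{m,k}_t(i,j)x^j$. Then \eqref{dynkin} and \eqref{Gg} give, with the conventions of \eqref{balance},
\[
\frac{d}{dt}U^k_t=\cC_{k+1}U^{k+1}_t+\cS_{k-1}U^{k-1}_t+\cM U^{k/2}_t-d_kU^k_t,
\]
and one compares coefficients by \eqref{mono}. The moment dualities of \cite[Thm.~2.14]{V} are neither used nor reproved here.
\end{remark}

\end{document}
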